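\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{$\diamond$}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Extremal Hexanomial Curves and\\ Descartes' Bound for Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a real plane curve defined by six monomials has at most five
connected components in the positive quadrant, at most four of which are
compact. Both bounds are attained by smooth curves with two-dimensional Newton
polygon. This settles the first open case of the problem of finding the
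maximal number of components of a fewnomial hypersurface. We also construct a
curve with seven monomials and at least seven components. As a consequence,
Descartes' bound of $t-1$ holds for the components of all $t$-nomial
hypersurfaces exactly when $t\leq 6$.
\end{abstract}

\section{Introduction}
The number of connected components is the first thing one wants to know about
a real hypersurface. It enters the analysis of algorithms in real algebraic
geometry, and it governs the shape of parameter regions in applications such
as chemical reaction networks (see, e.g., \cite{FT}). The polynomials arising
there often have high degree but few terms. Fewnomial theory bounds the number
of components by a function of the number of terms alone, but the optimal
function is known in very few cases.

Here we determine it for plane curves with six terms
(Theorems~\ref{thm:upper} and \ref{thm:sharp} below). This was the only case
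with at most six terms left open, in any number of variables. We then show
that seven terms suffice for a plane curve to have more components than any
univariate polynomial with as many terms has positive roots
(Theorem~\ref{thm:seven}). Together, these results locate the exact point at
which Descartes' bound stops being valid for hypersurfaces
(Corollary~\ref{cor:descartes}).

\subsection{Background on Counting Pieces}
Descartes' Rule of Signs implies that a real univariate polynomial with $t$
terms has at most $t-1$ positive roots, and this is sharp. To discuss higher
dimensions, we fix some terminology.

\begin{dfn}
An {\bf $n$-variate $t$-nomial} is a function $f(x)=\sum_{i=1}^t c_ix^{a_i}$
on the positive orthant $\R^n_+$, where the $c_i$ are nonzero reals and the
exponent vectors $a_i\in\R^n$ are distinct. It is {\bf honest} if the $a_i$
lie in no affine hyperplane. We write $Z_+(f)$ for its zero set in $\R^n_+$,
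and call the connected components of $Z_+(f)$ its {\bf pieces}. \dia
\end{dfn}

Khovanskii \cite{Kho} bounded the number of pieces in terms of $n$ and $t$.
His bound was sharpened by Li, Rojas, and Wang \cite{LRW}, and by Bihan and
Sottile \cite{BS} for compact pieces. Perrucci \cite{Per} found the optimal
bound for $t=4$. Bihan, Humbert, and Tavenas \cite{BHT} improved the general
estimates again, and showed that the maximum for smooth curves defined by
honest bivariate $5$-nomials is $3$. Deng, Rojas, and Russell then proved the
case $k=3$ of the following statement, the cases $k\leq2$ being older.

\begin{thm}\label{thm:known}
{\rm \cite[Thm.\ 1.1 and Sec.\ 1]{DRR}} If $k\in\{1,2,3\}$ and $f$ is an
honest $n$-variate $(n+k)$-nomial, then $Z_+(f)$ has at most $k$ pieces. \qed
\end{thm}

As noted in \cite{DRR}, the maximum for $k=4$ is unknown. Its first instance
beyond one variable is that of bivariate $6$-nomials, or {\bf hexanomials}.
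Here combinatorial patchworking yields no more than $3$ pieces \cite{BHT}. In
the other direction, Wang and Wang \cite{WW} recently proved that two
bivariate equations with five monomials in total have at most $8$
non-degenerate positive roots. Applied to the critical points of a
hexanomial divided by one of its terms, this gives at most $8$ compact pieces.

\begin{rem}
Descartes' bound cannot hold for curves with very many terms. If $T_d$ is the
Chebyshev polynomial, then $T_d(x-2)+T_d(y-2)-2$ has at most $2d+1$ terms and
$\lfloor (d-1)/2\rfloor^2$ isolated zeros in $\R^2_+$. For $d=11$ this gives
at least $25$ pieces from at most $23$ terms. The question is where the bound
first fails. \dia
\end{rem}

\subsection{Main Results}
\subsubsection{The Optimal Bounds for Hexanomial Curves}
Our upper bound allows real exponents and singular zero sets, and needs no
genericity assumption.

\begin{thm}\label{thm:upper}
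If $f$ is a bivariate $t$-nomial with $t\leq6$, then $Z_+(f)$ has at most $5$
pieces, and at most $4$ compact pieces.
\end{thm}

\begin{thm}\label{thm:sharp}
There are honest hexanomials $f,\tilde f\in\Z[x,y]$, with smooth positive zero
sets, such that $Z_+(f)$ has exactly $5$ pieces and $Z_+(\tilde f)$ has
exactly $4$ compact pieces.
\end{thm}

\subsubsection{Where Descartes' Bound First Fails}
\begin{thm}\label{thm:seven}
For every $t\geq7$ there is a $t$-nomial $f\in\Z[x,y]$ such that $Z_+(f)$ is
smooth and has at least $t$ pieces.
\end{thm}

\begin{cor}\label{cor:descartes}
The maximal number of pieces of $Z_+(f)$, over all $t$-nomials $f$ in any
number of variables, equals $t-1$ if and only if $t\leq6$.
\end{cor}

We do not determine the maximum for $t=7$, nor for honest $(n+4)$-nomials
with $n\geq3$.

Theorems~\ref{thm:upper}, \ref{thm:sharp}, and \ref{thm:seven} are proved in
Sections~\ref{sec:upper}, \ref{sec:sharp}, and \ref{sec:seven}. The upper
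bound rests on convexity and on a parametrization, by a conic, of the cuspidal
locus of the underlying $\mathcal A$-discriminant. The examples come from
perturbing the {\em exponents} of a polynomial that vanishes doubly along a
line. Theorem~\ref{thm:known} is used only for the corollary.

\section{Background on Exponential Sums}\label{sec:back}
In this section and the next we use logarithmic coordinates
$z=(u,v)=(\log x,\log y)$. A $t$-nomial becomes an exponential sum
$f(z)=\sum c_ie^{a_i\cdot z}$, with zero set $Z(f)\subset\R^2$. We call the
sum {\bf positive} if all the $c_i$ are positive.

We use two classical facts. First, a univariate exponential sum with $t$ terms
has at most $t-1$ real zeros, counted with multiplicity. Second, the zero set
of a nonzero real analytic function on $\R^2$ is a locally finite graph, with
an even number of half-branches at every point (see, e.g., \cite{Sul}).

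\subsection{Non-Compact Pieces}
The next estimate is essentially \cite[Thm.\ 3]{LRW}. We include a proof since
we allow degenerate behavior at infinity.

\begin{lemma}\label{lem:noncompact}
If $f$ is an honest bivariate $t$-nomial, then $Z(f)$ has at most $t/2$
non-compact pieces.
\end{lemma}

\begin{proof}
Let $n_1,\ldots,n_r$ be the unit outer normals to the edges of the Newton
polygon of $f$, and let $t_j$ be the number of exponent vectors on the $j$th
edge, so that $\sum_j(t_j-1)\leq t$.

Suppose $z$ lies in the normal cone of a vertex $a$, at distance at least
$\rho$ from the boundary of that cone. Then $(a-a')\cdot z\geq\rho|a-a'|$ for
every other exponent vector $a'$, so $f(z)\neq0$ once $\rho$ is large. Hence
$Z(f)$ lies within a bounded distance of the rays $\R_+n_j$.

On the circle of radius $R$, use arc length $s$ measured from $Rn_j$, and
divide $f$ by one of its terms belonging to the $j$th edge. As $R\to\infty$,
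the result converges with all derivatives, on bounded $s$-intervals, to a
univariate exponential sum with $t_j$ terms. So every sufficiently large
circle meets $Z(f)$ in at most $\sum_j(t_j-1)\leq t$ points.

Given finitely many non-compact pieces, choose such a circle that encloses a
point of each and passes only through points of $Z(f)$ with exactly two
half-branches. For each of these pieces, the number of half-branches leading
from the circle into the disk is positive. It is also even, because all
vertices inside the disk have even degree. If the piece met the circle only
once, both half-branches there would therefore lead inward, and the piece
would be bounded. So each piece meets the circle at least twice.
\end{proof}

\subsection{Ratios of Trinomials}
Our next tool is an instance of the duality for differences of convex
functions (cf.\ \cite{Tol}). We write $M\succ0$ when $M$ is positive definite.

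\begin{lemma}\label{lem:ratio}
If $P$ and $Q$ are positive bivariate exponential sums with three terms each,
then $\Phi:=\log P-\log Q$ has at most one non-degenerate local minimum and at
most one non-degenerate local maximum.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat minima. Non-degenerate minima persist under
small changes of the exponents, so we may assume that $P$ and $Q$ are honest.

Write $P=\sum c_ie^{a_i\cdot z}$ and $\lambda_i:=c_ie^{a_i\cdot z}/P$. The map
$\mu_P:=\nabla\log P=\sum\lambda_ia_i$ is a diffeomorphism from $\R^2$ onto
the open triangle with vertices $a_i$, and the $\lambda_i$ are the barycentric
coordinates of $p=\mu_P(z)$. Hence
\[
\mathrm{Hess}\log P=M_P(p)-pp^T\succ0,
\]
where $M_P(p):=\sum\lambda_ia_ia_i^T$ is an {\em affine} function of $p$.
Define $\mu_Q$ and $M_Q$ likewise. The set $D$ of points $p$ that lie in both
open triangles and satisfy $M_P(p)-M_Q(p)\succ0$ is thus convex.

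On $D$, the map $\Psi:=\mu_Q^{-1}-\mu_P^{-1}$ has derivative
\[
(M_Q(p)-pp^T)^{-1}-(M_P(p)-pp^T)^{-1}\succ0,
\]
since inversion reverses the order on positive definite matrices. Integrating
along segments gives $(\Psi(p)-\Psi(p'))\cdot(p-p')>0$ for distinct
$p,p'\in D$, so $\Psi$ is injective on $D$. Finally, if $z$ is a
non-degenerate local minimum of $\Phi$, then $p:=\mu_P(z)=\mu_Q(z)$ lies in
$D$ and $\Psi(p)=0$. This determines $p$, and hence $z$.
\end{proof}

\subsection{Eliminating a Variable Via a Conic}
Let $P(u,v)=\sum_ic_ie^{\alpha_iu+\beta_iv}$ be a positive sum in which some
$\beta_i$ is positive and some $\beta_i$ is negative. For fixed $u$, the
function $P(u,\cdot)$ has positive second derivative and tends to $+\infty$ at
both ends. It therefore has a unique minimizer $v(u)$, which is analytic in
$u$. We set
\[
g(u):=\min_vP(u,v)=P(u,v(u)).
\]

\begin{prop}\label{prop:nine}
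Suppose $P$ as above has at most four terms, and let $A,B\in\R$. Then
$h(u):=g(u)-A-Be^u$ cannot take strictly alternating signs at $11$ points
$u_0<\cdots<u_{10}$.
\end{prop}

\begin{proof}
Suppose it does. Locally in the coefficients and exponents, the minimum
defining $g(u)$ is attained in a fixed compact interval, so $g(u)$ depends
continuously on these data. After adding terms with small coefficients and
perturbing, we may thus assume that $P$ has exactly four terms and that:
\begin{itemize}
\item no $\beta_i$ is zero, and no three of the points $(\alpha_i,\beta_i)$
are collinear;
\item the four vectors $(\beta_i)$, $(\alpha_i^2-\alpha_i)$,
$(\alpha_i\beta_i)$, $(\beta_i^2)$ form a basis of $\R^4$.
\end{itemize}
The last condition is generic because $\beta$, $\alpha^2-\alpha$,
$\alpha\beta$, $\beta^2$ are linearly independent polynomials. Let
$b\in\R^4$ be a nonzero vector with
\[
\sum b_i=\sum b_i\alpha_i=\sum b_i\beta_i=0.
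\]
By the first condition, no $b_i$ is zero.

Now $h$ has at least $10$ zeros. By Rolle's Theorem, $e^{-u}h'=e^{-u}g'-B$
has at least $9$, and so $g''-g'$ has at least $8$. We will show that
$g''-g'$ has at most $7$.

\medskip\noindent\fbox{The Conic:}
Put $w_i:=c_ie^{\alpha_iu+\beta_iv(u)}>0$. Then $\sum\beta_iw_i=0$, and
differentiating this identity gives
$v'=-\sum\alpha_i\beta_iw_i/\sum\beta_i^2w_i$. Hence $g'=\sum\alpha_iw_i$ and
\begin{equation}\label{eq:second}
g''-g'=\sum(\alpha_i^2-\alpha_i)w_i-
\frac{\left(\sum\alpha_i\beta_iw_i\right)^2}{\sum\beta_i^2w_i}.
\end{equation}
Define polynomials $q_1,\ldots,q_4\in\R[m]$, of degree at most $2$, by the
linear system
\begin{equation}\label{eq:q}
\sum\beta_iq_i=0,\qquad \sum(\alpha_i^2-\alpha_i)q_i=m^2,\qquad
\sum\alpha_i\beta_iq_i=m,\qquad \sum\beta_i^2q_i=1.
\end{equation}
Let $S\subset\R$ be the set where all the $q_i$ are positive, and define
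$\psi:=\sum b_i\log q_i$ on $S$.

At a zero $u$ of $g''-g'$, set $\sigma:=\sum\beta_i^2w_i>0$ and
$m:=\sum\alpha_i\beta_iw_i/\sigma$. By \eqref{eq:second}, the vector
$w/\sigma$ solves \eqref{eq:q}, so $w_i=\sigma q_i(m)$ for all $i$. Therefore
\begin{equation}\label{eq:level}
m\in S\quad\text{and}\quad\psi(m)=\sum b_i\log w_i=\sum b_i\log c_i.
\end{equation}
Moreover $m$ determines the ratios $w_i/w_j$, and these determine $u$ because
$P$ is honest. So it suffices to show that \eqref{eq:level} has at most $7$
solutions.

\medskip\noindent\fbox{At Most Five Critical Points:}
We have $\psi'=R/(q_1q_2q_3q_4)$, where
\[
R:=\sum_ib_iq_i'\prod_{j\neq i}q_j.
\]
The vector of coefficients of $m^2$ in the $q_i$ solves the system
\eqref{eq:q} with right-hand sides $(0,1,0,0)$. The vector $(b_i/\beta_i)$
also makes the first, third, and fourth left-hand sides vanish. Hence, for
some $\kappa\neq0$,
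\[
q_i=\kappa\frac{b_i}{\beta_i}m^2+p_im+r_i\qquad(1\leq i\leq4),
\]
and each $q_i$ has degree exactly $2$. The first equation of \eqref{eq:q}
gives $\sum\beta_ip_i=0$. So, as $m\to\infty$,
\[
\sum_ib_i\frac{q_i'}{q_i}
=\frac2m\sum_ib_i-\frac1{\kappa m^2}\sum_i\beta_ip_i+O(m^{-3})=O(m^{-3}).
\]
Thus $\deg R\leq5$.

If $R$ is identically zero, then $\psi$ takes finitely many values on $S$.
These depend only on the exponents, so after a further small change of the
$c_i$ there are no solutions of \eqref{eq:level}. Assume from now on that
$R\neq0$.

\medskip\noindent\fbox{Roots of $R$ Outside $S$:}
Let $S$ consist of $\nu$ open intervals; we may assume $\nu\geq1$. They are
separated by $\nu-1$ compact gaps, some of which may be single points. Say
that an index $j$ {\em belongs} to a gap if $q_j$ vanishes somewhere in it. At
least one index belongs to each gap.

If $j$ belongs to a gap, then $q_j$ is positive at points on both sides of it.
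So $q_j$ has positive leading coefficient, and the interval $\{q_j\leq0\}$ is
contained in that gap. In particular, $j$ belongs to no other gap. By the last
equation of \eqref{eq:q}, at most three of the $q_i$ have positive leading
coefficient. Therefore, with at most one exception, exactly one index belongs
to each gap.

Consider a gap $[m_1,m_2]$ to which only $j$ belongs. The other $q_i$ are
positive on it, and $m_1,m_2$ are the roots of $q_j$. At these two points
$R=b_jq_j'\prod_{i\neq j}q_i$, so $R(m_1)R(m_2)\leq0$ and $R$ has a root in
the gap.

Hence $R$ has at least $\nu-2$ distinct roots outside $S$, and so at most
$7-\nu$ roots in $S$. Applying Rolle's Theorem on each interval of $S$, we
find that \eqref{eq:level} has at most $(7-\nu)+\nu=7$ solutions.
\end{proof}

\begin{rem}
The vector $(w_1,\ldots,w_4,g'-g,-g')$ is an affine relation among the six
points $(\alpha_i,\beta_i)$, $(0,0)$, $(1,0)$. It is thus a parameter in the
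Horn--Kapranov Uniformization \cite{Kap} of their discriminant, and
\eqref{eq:q} describes the parameters of degenerate singular points. Passing
to $\psi$ is Gale duality \cite{BS}. Zeros forced outside the positive chamber
are also exploited in \cite{Bih,WW}, and a critical conic with five cusps
appears in \cite{WW}. Proposition~\ref{prop:nine} can alternatively be deduced
from the five-monomial theorem of \cite{WW}; the positivity of $P$ is what
permits the short direct argument above. \dia
\end{rem}

\section{The Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
If the exponent vectors of $f$ are collinear, then $Z(f)$ is a union of at
most $5$ parallel lines. So assume $f$ is honest. Replacing $f$ by $-f$ if
necessary, we may assume that $f$ has no more negative terms than positive
ones. If there are no negative terms, $Z(f)$ is empty. Three cases remain.

\medskip\noindent\fbox{One Negative Term:}
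Dividing by the absolute value of that term, we get $f=P-1$ with $P$ strictly
convex. If $P\geq1$ everywhere, then $Z(f)$ has at most one point. Otherwise
$Z(f)$ is the boundary of the open convex set $\{P<1\}$, and so has at most
$2$ pieces.

\medskip\noindent\fbox{Two Negative Terms:}
After dividing by the absolute value of one of them and making an affine
change of coordinates, we have
\[
f=P(u,v)-1-e^u,\qquad P=\sum_ic_ie^{\alpha_iu+\beta_iv},
\]
where $P$ is positive, has at most four terms, and has some $\beta_i\neq0$.

Suppose first that no two $\beta_i$ have opposite signs, say all
$\beta_i\geq0$. Then $f(u,\cdot)$ increases strictly from a limit
$f_{-\infty}(u)$ to $+\infty$, and $f_{-\infty}$ is a nonzero exponential sum
with at most five terms. So $Z(f)$ is the graph of a continuous function over
$\{f_{-\infty}<0\}$, a union of at most $5$ open intervals. There are thus at
most $5$ pieces, none compact.

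Otherwise, let $g$ be as in Proposition~\ref{prop:nine}, and put
$h:=g-1-e^u$ and $K:=\{h\leq0\}\subseteq\R$. By strict convexity in $v$, the
set $Z(f)$ is the union of the graphs of two continuous functions
$v_-\leq v_+$ on $K$, which agree exactly where $h=0$. If $K=\R$, there are at
most $2$ pieces. If not, every component of $K$ has a finite endpoint, above
which the two graphs meet. The pieces of $Z(f)$ then correspond bijectively to
the components of $K$, and the compact pieces to the bounded components.

Between any two components of $K$, and on both sides of a bounded component,
there are points where $h>0$. So if $K$ had six components, or five bounded
ones, there would be $11$ points at which $h\leq0$ and $h>0$ hold alternately.
For small $\delta>0$, the function $h-\delta$ would take strictly alternating
signs there, contradicting Proposition~\ref{prop:nine}.

\medskip\noindent\fbox{Three Negative Terms:}
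Now $f=P-Q$ with $P$ and $Q$ positive trinomials, and $Z(f)$ is the zero set
of $\Phi=\log P-\log Q$. By Lemma~\ref{lem:noncompact} there are at most $3$
non-compact pieces, so it suffices to rule out three compact ones.

A compact piece is a finite graph with all degrees even. It is therefore a
point or contains a Jordan curve. A point is a strict local extremum of
$\Phi$. For a Jordan curve $J$, choose a component $\Omega$ of
$\R^2\setminus Z(f)$ that lies inside $J$ and whose closure meets $J$.
Different pieces give different regions $\Omega$: two disjoint Jordan curves
enclosing $\Omega$ are nested, and then $\overline\Omega$ misses the outer
one.

To such a region attach the compact set
$\{z\in\Omega:|\Phi(z)|\geq\frac12\max_\Omega|\Phi|\}$, and to an isolated
zero attach a sufficiently small closed disk around it. Three compact pieces
thus give three disjoint compact sets, on each of which $\Phi$ attains either
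its maximum or its minimum only at interior points. This remains true for
$\Phi(z)-\eta\cdot z$ when $\eta\in\R^2$ is small. By Sard's Theorem we can
choose $\eta$ so that all critical points of this function are non-degenerate.
Then $\log(e^{-\eta\cdot z}P)-\log Q$ has three non-degenerate local extrema,
contradicting Lemma~\ref{lem:ratio}. \qed

\section{The Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
We return to the coordinates $(x,y)\in\R^2_+$, and let $L$ be the line
$y=1+x$. Perturbing a doubled curve is a classical way to produce ovals. For
fewnomials, one can also perturb the exponents without adding any terms, and
this brings in logarithms.

\begin{lemma}\label{lem:signs}
For each $d\geq0$ there are points $0<x_1<\cdots<x_{3d+3}<1$ and polynomials
$A,B,C\in\Q[x]$ of degree at most $d$ such that
$A(x)+B(x)\log x+C(x)\log(1+x)$ has sign $(-1)^j$ at $x_j$ for every $j$.
\end{lemma}

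\begin{proof}
The $3d+3$ functions $x^i$, $x^i\log x$, $x^i\log(1+x)$, with $0\leq i\leq d$,
are linearly independent on $(0,1)$, as analytic continuation around $0$ and
$-1$ shows. So there are $3d+3$ points at which their real linear combinations
take arbitrary values. Prescribe the values $(-1)^j$, and then approximate the
coefficients by rationals.
\end{proof}

Suppose $f_0\in\Z[x,y]$ vanishes on $L$ and has terms $M_0,\ldots,M_d$ whose
restrictions to $L$ form a basis of the polynomials in $x$ of degree at most
$d$. Let $(\gamma_i)$, $(\xi_i)$, $(\eta_i)$ be the coordinates of $A$, $B$,
$C$ in this basis. Form $f_\eps$ by replacing each $M_i$ by
\[
(1+\eps\gamma_i)\,x^{\eps\xi_i}y^{\eps\eta_i}M_i.
\]
For small $\eps$, this has as many terms as $f_0$. Uniformly on compact
subsets of $\R^2_+$, we have $f_\eps=f_0+\eps F+O(\eps^2)$, where $F$ is
continuous and
\[
F(x,1+x)=A(x)+B(x)\log x+C(x)\log(1+x).
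\]
Two consequences are immediate.
\begin{itemize}
\item[(P)] Let $K\subset\R^2_+$ be compact. If $f_0\geq0$ on $K$, and $F>0$ at
all zeros of $f_0$ in $K$, then $f_\eps>0$ on $K$ for all small $\eps>0$.
\item[(N)] If $F<0$ at a point of $L$, then $f_\eps<0$ there for all small
$\eps>0$.
\end{itemize}

\begin{rem}\label{rem:integer}
Our lower bounds will use only that $f_\eps$ is positive on certain sets and
negative at finitely many points. Take $\eps$ rational. Replacing $(x,y)$ by
suitable powers and multiplying by a positive integer times a monomial turns
$f_\eps$ into an element of $\Z[x,y]$. The quotient of this polynomial by one
of its positive terms has finitely many critical values. So a slight rational
increase in that coefficient makes the positive zero set smooth, while keeping
all our inequalities. \dia
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $d=2$,
\[
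f_0=(y-x-1)^2=y^2-2y-2xy+1+2x+x^2,
\]
and $(M_0,M_1,M_2)=(1,2x,x^2)$. For small $\eps$, the hexanomial $f_\eps$ is
honest.

Let $x\in[x_1,x_9]$. The negative terms of $f_\eps$ have total absolute value
less than $4y$. The term $y^2$ is at least $4y$ when $y\geq4$. When $y\leq1$
and $\eps$ is small, the deformation of $M_0$ is at least $\frac12\sqrt y$,
which is at least $4y$ when $y\leq1/64$. Hence
\begin{equation}\label{eq:ends}
f_\eps(x,y)>0\quad\text{for }x\in[x_1,x_9]\text{ and }y\notin[1/64,4].
\end{equation}

By (P) and \eqref{eq:ends}, for small $\eps>0$ the function $f_\eps$ is
positive on the whole of the four vertical lines $x=x_2,x_4,x_6,x_8$. These
cut $\R^2_+$ into five strips. By (N), each strip contains a point
$(x_j,1+x_j)$, with $j$ odd, where $f_\eps<0$. So each strip contains a piece,
and there are at least $5$ pieces.

Now repeat the construction with $(-A,-B,-C)$. This time $f_\eps$ is positive
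on the five lines $x=x_1,x_3,x_5,x_7,x_9$, and negative somewhere in each of
the four strips between them. By \eqref{eq:ends}, the pieces in these strips
are compact, so there are at least $4$ compact pieces.

Remark~\ref{rem:integer} provides smooth examples over $\Z$, and
Theorem~\ref{thm:upper} shows that both counts are exact.
\end{proof}

\section{The Proofs of Theorem~\ref{thm:seven} and
Corollary~\ref{cor:descartes}}\label{sec:seven}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
We apply the construction of Section~\ref{sec:sharp} with $d=3$ to
\[
f_0=(y-x-1)^2(y-x+2)=(y-x)^3-3y+3x+2.
\]
This has seven terms. For $M_0,\ldots,M_3$ take the four terms of $(y-x)^3$.
Their restrictions to $L$ are nonzero multiples of $x^i(1+x)^{3-i}$, and so
form a basis of the cubics. We obtain points $0<x_1<\cdots<x_{12}<1$ such that
$F(x_j,1+x_j)$ has sign $(-1)^j$.

\medskip\noindent\fbox{Seven Terms:}
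Consider the six disjoint open subsets of $\R^2_+$
\[
\Omega_0=\{x<x_2,\ y>x\},\qquad
\Omega_j=\{x_{2j}<x<x_{2j+2},\ x<y<x+2\}\quad(1\leq j\leq5).
\]
We claim that, for small $\eps>0$, the function $f_\eps$ is positive on their
boundaries in $\R^2_+$.

On these boundaries $y\geq x$, so $f_0\geq0$, with equality only at points
$(x_i,1+x_i)$ with $i$ even. There $F>0$, so (P) proves the claim on any fixed
compact part. Only the two ends of $\partial\Omega_0$ remain. On the diagonal
near the origin, $f_\eps(x,x)=2+O(x^2)$ uniformly for small $\eps$. On the line
$x=x_2$, the deformation of $y^3$ has degree at least $2.9$ in $y$, while all
other terms have degree at most $2.1$. So $f_\eps>0$ there for all $y$ beyond
a bound independent of $\eps$. This proves the claim.

By (N), $f_\eps$ is negative at $(x_{2j+1},1+x_{2j+1})\in\Omega_j$. Hence each
of $\Omega_0,\ldots,\Omega_5$ contains a piece. Finally, $f_0(2,1)=4$ and
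$f_0(4,1)=-16$, so $f_\eps$ has a zero on the segment joining these two
points. This segment misses every $\Omega_j$, and we obtain a seventh piece.

\medskip\noindent\fbox{More Terms:}
Let $t=7+r$ with $r\geq1$. In a subinterval of $(x_2,x_4)$ on which
$F(x,1+x)<0$, choose rationals $\tau_0<\tau_1<\cdots<\tau_{2r}$. For
$\tau>0$, the monomial
\[
m_\tau(x,y):=\left(\frac x\tau\right)^{\tau}
\left(\frac y{1+\tau}\right)^{-1-\tau}
\]
has logarithmic derivative $(\tau-x)/(x(1+x))$ along $L$. So it equals $1$ at
$x=\tau$ and is smaller than $1$ at every other point of $L$.

Fix $H>\max_i|F(\tau_i,1+\tau_i)|$, and put
$G:=H\sum_{i\text{ odd}}m_{\tau_i}^N$ for a large integer $N$. On $L$, the
function $F+G$ then has alternating signs, starting with a negative one, at
the $12+2r$ points
\[
x_1,\ x_2,\ \tau_0,\ldots,\tau_{2r},\ x_4,\ldots,x_{12}.
\]
This persists when the coefficients of $G$ are replaced by nearby positive
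rationals.

For small $\eps$, the function $f_\eps+\eps G=f_0+\eps(F+G)+O(\eps^2)$ has
$7+r$ terms. Since $G>0$, it is still positive on the two ends of
$\partial\Omega_0$. The argument above, with $5+r$ parallelograms in place of
$5$, now gives at least $7+r$ pieces. Remark~\ref{rem:integer} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:descartes}]
The univariate polynomial $\prod_{j=1}^{t-1}(x-j)$ shows that the maximum is
at least $t-1$. By Theorem~\ref{thm:seven}, it is larger when $t\geq7$.

Let $2\leq t\leq6$, the case $t=1$ being trivial, and suppose the exponent
vectors of $f$ span an affine space of dimension $d$. Dividing by a monomial
and making a monomial change of coordinates identifies $Z_+(f)$ with the
product of an orthant and the positive zero set of an honest $d$-variate
$t$-nomial. If $d=1$, Descartes' Rule gives at most $t-1$ pieces. If $d\geq2$
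and $t\leq d+3$, Theorem~\ref{thm:known} gives at most $t-d$. The only
remaining case is $(d,t)=(2,6)$, where Theorem~\ref{thm:upper} gives at most
$5$.
\end{proof}

\end{document}
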